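\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\epsi}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\Fr}{Fr}
\numberwithin{equation}{section}

\title{The second term in the Severi inequality}
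\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification (2020)}: 14J29, 14J40, 14K12.}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex projective $n$-fold of general type and of maximal Albanese dimension, with irregularity $q>n\ge2$. If $X$ has no fibration whose base is too irregular (for a surface: no pencil of genus $>q/2$), we prove
$$\vol(X)\ge 2\,n!\,\chi(\omega_X)+c_n\,q\,\vol(X)^{1-1/n},$$
which is optimal up to the constant $c_n>0$.

We also give a sharp inequality of this kind for surfaces. For $n\ge3$ we prove the sharp bound $\vol(X)\ge 2\,n!\,(\chi(\omega_X)+q-n)$, with no assumption on fibrations, when $q\ge 7n+108$ or the volume is large.
\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $X$ is a smooth complex projective variety of general type and of maximal Albanese dimension, with dimension $n\ge 2$ and irregularity $q$. We denote by $\Si\subseteq\Alb(X)$ its Albanese image. The Severi inequality states that
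$$\De(X):=\vol(X)-2\,n!\,\chi(X)\ge0 .$$
For a minimal surface $S$ one has $\De(S)=K_S^2-4\chi(S)$, and the inequality is due to Manetti \cite{Ma} if $K_S$ is ample and to Pardini \cite{Pa} in general. In higher dimension it is due to Barja \cite{Ba} and Zhang \cite{Zh}.

Mendes Lopes and Pardini \cite{MP} proved $\De(S)\ge\frac{10}3q-8$ for $K_S$ ample and $q\ge5$, and Lu and Zuo \cite{LZ} proved $\De(S)\ge\min\{\frac12\chi(S),4q-8\}$. Recently Du, Ling and L\"u \cite{DLL}, building on \cite{DL}, established Manetti's conjecture $\De(S)\ge 4q-12$. They show in fact that $\De(S)\ge4q-8$, unless $S$ is a product with a factor of genus $2$ or the symmetric square of a curve of genus $3$. In higher dimension it is known that $\De(X)=0$ forces $q=n$ \cite{BPS2}.

For large $q$, the sharpness of these linear bounds is due to surfaces fibred over a curve of genus close to $q$. We show that without such fibrations the second term has a larger order of magnitude. Call a subvariety $Z$ of an abelian variety $A$ {\em balanced} if, for every quotient $A_1$ of $A$, the image $Z_1\subseteq A_1$ of $Z$ satisfies
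$$\dim A_1\le \frac{\dim A}{\dim Z}\,\dim Z_1 .$$
For $n=2$, $\Si$ is balanced if and only if $X$ has no pencil of genus $>q/2$. In any dimension $\Si$ is balanced if $X$ has no higher irrational pencil, namely no fibration onto a variety $Y$ of maximal Albanese dimension with $\dim Y<\min\{n,q(Y)\}$.

Set $c_n:=(24n)^{-1}(4\cdot n!)^{-n}$. The main result is:

\begin{thm}\label{main}
If $q>n$ and $\Si$ is balanced, then
$$\vol(X)\ge 2\,n!\,\chi(X)+c_n\,q\,\vol(X)^{1-1/n}.$$
\end{thm}

For surfaces the linear term is thus multiplied by a factor of order $\sqrt{K^2_S}$. The statement is optimal in both $q$ and $\vol(X)$, up to the value of $c_n$. It is deduced from the next result, whose second part gives the exact asymptotic constant. There $\ga(\Si)$ is the degree of the Gauss map of $\Si$ times the degree of its image, so that $\ga(\Si)=K_\Si^n$ if $\Si$ is smooth.

\begin{thm}\label{main2}
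\begin{enumerate}
\item[(i)] Let $Z$ be the image of $X$ in a quotient of $\Alb(X)$. If $Z$ is of general type and of dimension $m\ge1$, then
$$\De(X)\ge 6c_n\vol(Z)^{1/m}\vol(X)^{1-1/m}.$$
\item[(ii)] If $\Si$ is of general type and $\theta:=\big(2\ga(\Si)/\vol(X)\big)^{1/n}$, then
$$\De(X)\ge\Big(\frac n2\,\theta-C_n\theta^2\Big)\vol(X),$$
where $C_n$ depends only on $n$. The coefficient $n/2$ is optimal.
\end{enumerate}
\end{thm}

The same methods extend the sharp linear bound to higher dimension, leaving open only a bounded range of invariants for each $n$:

\begin{thm}\label{main3}
Let $n\ge3$. The inequality
$$\vol(X)\ge 2\,n!\,\big(\chi(X)+q-n\big)$$
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $q\ge 7n+108$;
\item[(ii)] $\kod(\Si)\le1$;
\item[(iii)] $\vol(X)$ exceeds a constant depending only on $n$.
\end{enumerate}
For every $q>n$, equality is attained by varieties of arbitrarily large volume.
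\end{thm}

For surfaces the constants can be made much better:

\begin{thm}\label{main4}
Let $S$ be a smooth minimal surface of general type and of maximal Albanese dimension, and set $\chi:=\chi(S)$.
\begin{enumerate}
\item[(i)] If $q\ge4$ and $S$ has no pencil of genus $q-1$, then
$$K^2_S\ge\min\Big\{\tfrac92\chi,\ 4\chi+8\sqrt{(q-3)(\chi-q+3)}\Big\}.$$
For every $q\ge4$, equality is attained for infinitely many values of $\chi$.
\item[(ii)] If $q\ge3$ and $S$ has no pencil of genus $>q/2$, then
$$K^2_S\ge\min\Big\{\tfrac92\chi,\ 4\chi+2\sqrt2\,(q-2)\sqrt{\chi}\Big\}.$$
\end{enumerate}
\end{thm}

The four theorems are proven in \S\ref{proofs}, and all the claims of optimality are checked in Example \ref{example}. Only Theorem \ref{main4}, (i) depends on \cite{DLL}.

\smallskip
The principal tool, developed in \S\ref{systems}, is a bound for the continuous rank of a line bundle. It is obtained by pulling back under the Frobenius morphism of the Albanese variety and expanding sections in the directions normal to the Albanese image. The truncated symmetric powers that appear are familiar from the study of Frobenius direct images \cite{Su}, and reduction modulo $p$ is used for related inequalities in \cite{YZ} and \cite{HZ}. We combine this bound with the covering trick of \cite{Pa} and with the slicing argument and the eventual map of \cite{BPS1}. The reduction to double covers follows the pattern of \cite{LZ} and \cite{BPS2}, and the proof of Theorem \ref{main4} refines the induction of \cite[\S4]{LZ}.

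Two points are not settled here. We do not know whether the inequality of Theorem \ref{main3} has any exception for $n\ge3$. Also, $c_n$ is certainly far from optimal, and the best constant in Theorem \ref{main4}, (ii) is only shown to lie between $2\sqrt2$ and $4$.

\bigskip
{\bf Notation and conventions.} Varieties are irreducible and projective, and they are complex unless otherwise stated. For a variety $Y$, we denote by $\vol(Y)$ and $\chi(Y)$ the volume and the Euler characteristic of the canonical bundle of a desingularization. A {\em quotient} of an abelian variety is a quotient by an abelian subvariety. A {\em pencil of genus $b$} is a fibration onto a smooth curve of genus $b$. Line bundles are written additively, and obvious pull-backs are omitted. We set $x_+:=\max\{x,0\}$. For volumes, Fujita approximation and the Khovanskii--Teissier inequalities we refer to \cite{La}.

\section{Auxiliary results}

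\subsection{Linear systems on irregular varieties}\label{rank}
Let $Y$ be a smooth variety of dimension $n\ge1$ and let $a\colon Y\to A$ be a morphism to an abelian variety, generically finite onto its image. The {\em continuous rank} of a line bundle $L$ is
$$h^0_a(L):=\min\{h^0(L+\al)\mid \al\in\Pic^0(A)\}.$$
By generic vanishing, $h^0_a(K_Y)=\chi(Y)$.

\begin{thm}[\cite{Ba}, {\cite[\S6]{BPS1}}]\label{CS}
For every line bundle $L$ one has $\vol(L)\ge n!\,h^0_a(L)$. If $K_Y-L$ is pseudoeffective, then $\vol(L)\ge2\,n!\,h^0_a(L)$. If $n\ge2$ and the Albanese map of $Y$ is birational onto its image, then $\vol(Y)\ge\frac52\,n!\,\chi(Y)$.
\end{thm}

The map $a$ is {\em strongly generating} if $\Pic^0(A)\to\Pic^0(Y)$ is injective. The Albanese map has this property. It is preserved by modifications and by base change with isogenies, and it passes to any variety through which $a$ factors. For such a map, let $Y^{(d)}\to Y$ be the connected \'etale cover induced by multiplication by $d$ on $A$, and let $L^{(d)}$ be the pull-back of $L$. On $Y^{(d)}$ volumes and continuous ranks are multiplied by the degree of the cover.

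\begin{thm}[{\cite[\S2.4 and Thm.~3.7]{BPS1}}]\label{eventual}
Assume that $a$ is strongly generating and $h^0_a(L)>0$. After a modification of $Y$, there exist:
\begin{enumerate}
\item[(i)] a line bundle $P$ with $L-P$ effective and $h^0_a(P)=h^0_a(L)$;
\item[(ii)] a generically finite morphism $\fie\colon Y\to W$ onto a smooth variety, through which $a$ factors,
\end{enumerate}
with the following property. For $d$ sufficiently large and divisible and $\al$ general, $|P^{(d)}+\al|$ is free and gives a map birationally equivalent to $Y^{(d)}\to W^{(d)}$.
\end{thm}

We call $P$ the {\em moving part} and $\fie$ the {\em eventual map} of $L$. The bundle $P$ is semiample and big, and $P^n\le\vol(L)$.

\begin{lem}\label{KT}
Let $P$ be as above, let $f\colon Y\to Z$ be a morphism onto a smooth variety of dimension $r\ge1$ and let $G$ be an effective divisor on $Z$. Then
$$\Big(\frac{f^*G\cdot P^{n-1}}{P^n}\Big)^r\ge\frac{(n-r)!\,\vol(G)}{P^n}.$$
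\end{lem}
\begin{proof}
We may assume that $G$ is big and, by Fujita approximation, that it is a nef $\mathbb Q$-divisor. Let $F$ be a component of a general fibre of $f$. Since $|P^{(d)}+\al|$ is free for general $\al$, we have $h^0_a(P|_F)\ge1$. So $P^{n-r}F\ge(n-r)!$ by Theorem \ref{CS}. The Khovanskii--Teissier inequalities give
$$(f^*G\cdot P^{n-1})^r\ge\big((f^*G)^rP^{n-r}\big)(P^n)^{r-1}\ge(n-r)!\,G^r\,(P^n)^{r-1}.$$
\end{proof}

\subsection{Subvarieties of abelian varieties}\label{gauss}
Let $Z\subseteq A$ have dimension $r\ge1$ and set $V:=H^0(\Omega^1_A)$. Let $\widetilde Z$ be a desingularization on which the Gauss map is a morphism, and let $\cE_Z$ be the corresponding rank $r$ quotient bundle of $V\otimes\OO_{\widetilde Z}$. Denote by $\Lambda(Z)$ the image of $\bigwedge^rV\to H^0(K_{\widetilde Z})$. The moving part of this linear system is free, of class $D_Z:=\det\cE_Z$. We set
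$$\lambda(Z):=\dim\Lambda(Z),\qquad \ga(Z):=D_Z^r.$$
The following conditions are equivalent: $Z$ is of general type, its stabilizer is finite, $\ga(Z)>0$. If $B$ is the identity component of the stabilizer, then $Z/B$ has dimension $\kod(Z)$ and is of general type or a point (cf.~\cite[ch.~VIII]{De}).

\begin{lem}\label{lambda}
If $Z$ is of general type and $r\ge2$, then
$$\vol(Z)\ge 2^{-r}r!\,\lambda(Z),\qquad \ga(Z)\ge2(\lambda(Z)-r).$$
\end{lem}
\begin{proof}
By Kawamata--Viehweg vanishing, $h^0(K_{\widetilde Z}+D_Z+\al)$ does not depend on $\al$. Hence $h^0_a(2K_{\widetilde Z})\ge h^0(K_{\widetilde Z}+D_Z)\ge\lambda(Z)$, and Theorem \ref{CS} gives the first inequality. On the curve cut out by $r-1$ general members of the moving part of $\Lambda(Z)$, the bundle $D_Z$ is special and has at least $\lambda(Z)-r+1$ sections. Clifford's theorem gives the second inequality.
\end{proof}

\subsection{Fibrations}

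\begin{prop}\label{product}
Let $Y$ be of general type and of maximal Albanese dimension, with $\dim Y=n\ge1$.
\begin{enumerate}
\item[(i)] One has $\vol(Y)\ge2\,n!$.
\item[(ii)] Let $Y\dashrightarrow Z$ be a dominant map, with $Z$ of general type of dimension $r\ge1$. Then $\vol(Y)/n!\ge\vol(Z)/r!$. If the map is not birational, then $\vol(Y)/n!\ge2\vol(Z)/r!$.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (i) is proven in \cite{Ji}. Statement (ii) is clear for $r=n$. For $r<n$ we pass to the Stein factorization, with general fibre $F$. Kawamata's inequality \cite{Ka} reads $\frac{\vol(Y)}{n!}\ge\frac{\vol(Z)}{r!}\cdot\frac{\vol(F)}{(n-r)!}$, and we apply (i) to $F$.
\end{proof}

\begin{prop}\label{pencil}
Assume that $q>n\ge3$. If $X$ has a pencil of genus $b\ge\frac23(q-n)+1$, then $\De(X)\ge2\,n!\,(q-n)$.
\end{prop}
\begin{proof}
Let $B$ be the base and $F$ the general fibre, and set $v:=\vol(F)/(n-1)!$. On a minimal model $X_0$ of $X$, the relative Severi inequality of Hu and Zhang \cite{HZ} states that
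$$K^n_{X_0/B}\ge2\,n!\,\big(\chi(X)-(b-1)\chi(F)\big).$$
Since $\vol(X)=K^n_{X_0/B}+2n(b-1)\vol(F)$, we get
$$\De(X)\ge n!\,(b-1)\big(2v-2\chi(F)\big).$$
By Theorem \ref{CS} and Proposition \ref{product} we have $2v-2\chi(F)\ge v\ge2$. This settles the case $b-1\ge q-n$.

Otherwise $q(F)\ge q-b>\dim F$, and it suffices to prove $2v-2\chi(F)\ge3$. This is clear if $\chi(F)=0$ or $\chi(F)\ge2$. If $\chi(F)=1$ we need $v\ge5/2$. By \S\ref{gauss}, the Albanese image of $F$ maps onto a subvariety $Z$ of an abelian variety, with $Z$ of general type and $\dim Z>0$. If $F\to Z$ is birational, then $v\ge5/2$ by Theorem \ref{CS}. If not, then $v\ge4$ by Proposition \ref{product}.
\end{proof}

\section{Forms, linear systems and inequalities}\label{systems}

\subsection{The space $\Lambda$}

In the next proof, the first step is a form of the generalized Castelnuovo--De Franchis theorem \cite{Ca}. The second is a normalization of Kempf--Ness type \cite{KN}, similar to the one used for measures on Grassmannians (cf.~\cite{AMR}).

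\begin{prop}\label{forms}
Let $Z\subseteq A$ be balanced of dimension $r\ge1$, and set $g:=\dim A/r$. Then $\lambda(Z)\ge g^r$.
\end{prop}
\begin{proof}
{\em Step 1.} For a subspace $U\subseteq V$, let $s=\rk U$ be the dimension of its image in the cotangent space at a general point of $Z$. We claim that $\dim U\le gs$.

Let $\psi$ be the rational map sending a point of $Z$ to the image of its tangent space in $U^\vee$. Let $\rho$ be the dimension of the image of $\psi$, and let $G$ be a component of a very general fibre. Near a general point, integration of the forms of $U$ maps $Z$ submersively onto an $s$-dimensional submanifold of $U^\vee$, whose Gauss map induces $\psi$. The general fibres of a Gauss map are linear \cite[\S2]{GH}. So $G$ is mapped locally onto an open subset of an affine subspace of dimension $s-\rho$.

Hence the forms of $U$ that vanish on $G$ make up a subspace of codimension $s-\rho$. These forms are pulled back from $A/B$, where $B$ is generated by $G-G$. As $A$ has countably many abelian subvarieties, $B$ does not depend on $G$. So the image of $Z$ in $A/B$ has dimension $\le\rho$. Since $Z$ is balanced, $\dim U\le s-\rho+g\rho\le gs$.

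\smallskip
{\em Step 2.} For a Hermitian metric on $V$ and a subspace $U$ with orthonormal basis $(\al_j)$, consider the closed semipositive form $\omega_U:=i\sum\al_j\wedge\bar\al_j$ on $\widetilde Z$. Set $\omega:=\omega_V$. We claim that $\int\omega^r$ is bounded away from $0$ on the set $\mathcal H$ of metrics having the same determinant as a fixed one.

Write $\omega=i\sum t_j\be_j\wedge\bar\be_j$, where $(\be_j)$ is orthonormal for the fixed metric, $t_1\ge t_2\ge\dots$ and $\prod t_j=1$. Then $\int\omega^r=r!\sum_{|I|=r}t_I\|\be_I\|^2$, where $t_I$ is the product, $\be_I$ is the wedge product and $\|\cdot\|$ is the $L^2$ norm. Call $I=\{i_1<\dots<i_r\}$ admissible if $i_k-1\le(k-1)g$ for all $k$. For such an $I$, the number $\log t_{i_k}$ is at least the mean value of $\log t_{\lfloor x\rfloor+1}$ on $[(k-1)g,kg)$. Hence $t_I\ge1$.

Let $i_k$ be the first index such that $\rk\langle\be_1,\dots,\be_{i_k}\rangle=k$. Then $\be_I\ne0$, and $I$ is admissible by Step 1. The claim follows by compactness of the unitary group.

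\smallskip
{\em Step 3.} The function $\log\int\omega^r$ is smooth and bounded below on the symmetric space $\mathcal H$, which is complete. So it has points with arbitrarily small gradient. If $\dim U=r$, its derivative in the direction $\omega_U-\omega/g$ equals
$$r\Big(\frac{\int\omega_U\wedge\omega^{r-1}}{\int\omega^r}-\frac1g\Big),$$
and these directions have constant length. Therefore, given $\epsi>0$, there is a metric such that $\int\omega_U\wedge\omega^{r-1}\le(g^{-1}+\epsi)\int\omega^r$ for every $U$ of dimension $r$. The Khovanskii--Teissier inequality for semipositive classes \cite[Prop.~5.2]{Dem} gives
\begin{equation}\label{small}
\int\omega_U^r\le(g^{-1}+\epsi)^r\int\omega^r .
\end{equation}
Let $(\si_j)$ be an $L^2$-orthonormal basis of $\Lambda(Z)$ and set $\nu:=\sum i^{r^2}\si_j\wedge\bar\si_j$. We have $\omega_U^r=r!\,i^{r^2}\si\wedge\bar\si$ for some $\si\in\Lambda(Z)$. So $\omega_U^r\le(\int\omega_U^r)\,\nu$ pointwise, by the Cauchy--Schwarz inequality.

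At a smooth point $z\in Z$, take $U$ orthogonal to the forms that vanish on $T_zZ$. Then $\omega=\omega_U$ at $z$. Hence \eqref{small} gives $\omega^r\le(g^{-1}+\epsi)^r(\int\omega^r)\,\nu$ at every such point. Integrating, we get $1\le(g^{-1}+\epsi)^r\lambda(Z)$.
\end{proof}

\begin{cor}\label{HN}
Let $Z$ be a subvariety of dimension $r\ge1$ that generates $A$. There are positive numbers $g_1\ge\dots\ge g_r$ with sum $\dim A$ such that $\lambda(Z)\ge g_1\cdots g_r$ and
$$g_1=\frac{\dim A_1}{\dim Z_1},\qquad g_r=\frac{\dim A-\dim A_2}{r-\dim Z_2}$$
for suitable quotients $A_1,A_2$ of $A$, in which $Z$ has images $Z_1,Z_2$.
\end{cor}
\begin{proof}
We use induction on $r$. If $Z$ is balanced, take $g_i=\dim A/r$, $A_1=A$ and $A_2=0$. Otherwise let $A_1=A/B\neq0$ maximize $g:=\dim A_1/\dim Z_1$. Then $Z_1$ is balanced, of dimension $s<r$.

Let $F$ be a component of a very general fibre of $Z\to Z_1$, translated into $B$. If the image of $F$ in a quotient $B/B'$ has dimension $s'$, then the image of $Z$ in $A/B'$ has dimension $s+s'$. So $\dim B/B'\le gs'$. In particular $F$ generates $B$, and the numbers attached to $F\subseteq B$ by induction are $\le g$. We list them after $s$ copies of $g$.

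By Proposition \ref{forms}, it remains to check that $\lambda(Z)\ge\lambda(Z_1)\lambda(F)$. Take the wedge products of a basis of $\Lambda(Z_1)$ with elements of $\bigwedge^{r-s}V$ that restrict to a basis of $\Lambda(F)$. Restricting to general fibres, one sees that these products are linearly independent.
\end{proof}

\subsection{The Frobenius pull-back}

\begin{lem}\label{frobenius}
Let $a\colon Y\to A$ be a morphism from a smooth variety to an abelian variety, over an algebraically closed field of characteristic $p>0$. Assume that $H^0(\Omega^1_A)\otimes\OO_Y\to\Omega^1_Y$ is generically surjective, and let $\cN$ be its kernel. Let
$$0=\cN_0\subset\cN_1\subset\dots\subset\cN_c=\cN$$
be a filtration such that $\cN_i/\cN_{i-1}$ is a nonzero subsheaf of a line bundle $\OO_Y(-D_i)$. Then, for every line bundle $L$ and every power $\ell$ of $p$,
$$\ell^{\dim A}\,h^0_a(L)\le\sum_{0\le \be_1,\dots,\be_c<\ell}h^0\Big(\ell L-\sum_i\be_iD_i\Big).$$
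\end{lem}
\begin{proof}
Let $\Fr\colon A\to A$ be the $\ell$-th power Frobenius and set $\cF:=\Fr^*a_*L$. After twisting the ground field in the source, $\Fr$ is an isogeny. Let $\widehat G\subset\Pic^0(A)$ be the kernel of the dual isogeny, which has length $\ell^{\dim A}$. The bundle $\Fr_*\OO_A$ is the direct image of the restriction of the Poincar\'e bundle $\mathcal P$ to $A\times\widehat G$ \cite[(3.4)]{Mu}. Therefore
$$H^0(a_*L\otimes\Fr_*\OO_A\otimes\al)=H^0\big(Y\times(\al+\widehat G),L\otimes\mathcal P\big).$$
For general $\al$, the scheme $\al+\widehat G$ lies in the open set where $h^0$ takes the constant value $h^0_a(L)$. By base change, the space above then has dimension $\ell^{\dim A}h^0_a(L)$. By semicontinuity and the projection formula,
$$h^0(\cF)\ge\ell^{\dim A}h^0_a(L).$$

Let $G:=\Fr^{-1}(0)$ and $V:=H^0(\Omega^1_A)$. For a vector space or a vector bundle $E$, let $T(E)=\bigoplus T^j(E)$ be the quotient of $\Sym E$ by the $\ell$-th powers of the elements of $E$. The graded ring of the local ring $\OO_G$ is $T(V)$. To a local section $s=\sum g_i\otimes b_i$ of $\cF$, with $g_i\in\OO_A$ and $b_i\in a_*L$, we attach
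$$\tilde s(y,z):=\sum g_i(a(y)+z)\,b_i(y)^\ell,\qquad (y,z)\in Y\times G.$$
This is well defined, since $\ell$-th powers of functions are invariant under $G$. We obtain a linear map $H^0(\cF)\to H^0(\ell L)\otimes\OO_G$.

We claim that for $s\ne0$ one has $\tilde s\neq0$, and that the term of lowest order in $z$ of $\tilde s$ lies generically in $T(\cN)\otimes\OO_Y(\ell L)$. Let $R$ be the local ring of $A$ at the generic point $\eta$ of $a(Y)$. Let $f_1,\dots,f_c$ generate its maximal ideal $\mathfrak m$. Since $\Fr$ is flat, $H^0(\cF)$ injects into $\cF_\eta$, which is a free module over $R/(f_1^\ell,\dots,f_c^\ell)$. So for some $j$ we can write
$$s=\sum_{|\be|=j,\ \be_i<\ell}f^\be s_\be,$$
where not all the $s_\be$ belong to $\mathfrak m\cF_\eta$. The map $Y\to a(Y)$ is generically \'etale, hence $t\mapsto\tilde t(y,0)$ is injective on $\cF_\eta/\mathfrak m\cF_\eta$. The function $f_i(a(y)+z)$ vanishes for $z=0$, its linear term in $z$ is $df_i$, and the $df_i$ are a basis of $\cN$ at the generic point of $Y$. Thus the term of lowest order of $\tilde s$ is $\sum(df)^\be\,\tilde s_\be(y,0)\ne0$. This proves the claim.

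Let $Y^\circ\subseteq Y$ be an open set, with complement of codimension $\ge2$, on which all the $\cN_i$ are subbundles of $V\otimes\OO_Y$. On $Y^\circ$, $T^j(\cN)$ is a subbundle of $T^j(V)\otimes\OO_Y$. Filtering $H^0(\cF)$ by the order of $\tilde s$ in $z$, we get
$$h^0(\cF)\le\sum_jh^0\big(Y^\circ,T^j(\cN)\otimes\OO_Y(\ell L)\big).$$
Finally, on $Y^\circ$ the bundle $T^j(\cN)$ has a filtration with quotients
$$\bigotimes_i(\cN_i/\cN_{i-1})^{\otimes\be_i}\subseteq\OO_Y\Big(-\sum_i\be_iD_i\Big),\qquad |\be|=j,\ \be_i<\ell,$$
and sections of line bundles extend from $Y^\circ$ to $Y$.
\end{proof}

\begin{remark}\label{reduction}
To apply the lemma to complex data, we spread them out over a finitely generated ring and specialize to a geometric point over a general closed point. This preserves the hypotheses of the lemma, the intersection numbers, and the effectivity or semiampleness of finitely many given line bundles. By semicontinuity, $h^0_a(L)$ does not decrease.
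\end{remark}

\subsection{Some inequalities}
Here $a\colon Y\to A$ is as in \S\ref{rank} and strongly generating, and $n\ge2$. We give two refinements of the inequality $\vol(L)\ge n!\,h^0_a(L)$. For $\theta>0$ set
$$I(\theta):=\int_0^1(1-t\theta)_+^n\,dt .$$
This function is decreasing, and it satisfies
\begin{equation}\label{I}
I(\theta)\le\frac1{(n+1)\theta},\qquad I(\theta)\le1-\frac n2\,\theta+n^2\theta^2 .
\end{equation}

\begin{prop}\label{ineqD}
Let $Z$ be the image of $Y$ in a quotient $A_1$ of $A$, and assume that $Z$ is of general type of dimension $r\ge1$. For every big line bundle $L$ one has
$$n!\,h^0_a(L)\le I(\theta)\vol(L),\qquad\text{where }\ \theta^r=\frac{(n-r)!\,\ga(Z)}{\vol(L)}.$$
\end{prop}
\begin{proof}
We may assume that $h^0_a(L)>0$, that the moving part $P$ is defined on $Y$, and that $Y$ maps to $\widetilde Z$. Let $\cE$ and $D$ be the pull-backs of $\cE_Z$ and $D_Z$. A general subspace $U\subseteq H^0(\Omega^1_{A_1})$ of dimension $r+1$ generates $\cE$ outside a subset of codimension $\ge2$. Hence
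$$\cN\cap(U\otimes\OO_Y)=\ker(U\otimes\OO_Y\to\cE)\cong\OO_Y(-D).$$
Extend $U$ to a complete flag of $H^0(\Omega^1_A)$ and intersect the flag with $\cN$. This gives a filtration as in Lemma \ref{frobenius}, with $D_1=D$ and $D_i=0$ for $i>1$. After reduction modulo $p$ we obtain
$$\ell^{n+1}h^0_a(P)\le\sum_{j=0}^{\ell-1}h^0(\ell P-jD).$$
The terms are non-increasing in $j$. Letting $\ell\to\infty$, we get $n!\,h^0_a(P)\le\int_0^1\vol(P-tD)\,dt$, with volumes computed in characteristic $p$.

Fujita approximation \cite{Ta} and the Khovanskii--Teissier inequalities hold in characteristic $p$. They give $\vol(P-tD)\le(1-t\theta')_+^nP^n$, where $\theta':=DP^{n-1}/P^n$. Finally, $\theta'\ge\theta$ by Lemma \ref{KT}.
\end{proof}

The second refinement has a worse constant, but it involves the whole canonical class.

\begin{prop}\label{ineqK}
Let $Q$ be a free and big line bundle, and set $\kappa:=K_YQ^{n-1}/Q^n$. Then
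$$n!\,h^0_a(Q)\le\Big(1-\frac{\min\{1,\kappa\}}{4n}\Big)Q^n .$$
\end{prop}
\begin{proof}
Set $\delta:=Q^n$, $\kappa':=\min\{1,\kappa\}\ge0$ and $k:=n^2$.

{\em Step 1.} Let $C$ be the intersection of $n-1$ general members of $|Q|$. It is a smooth irreducible curve with $2g(C)-2=(n-1+\kappa)\delta$. The kernel of $H^0(\Omega^1_A)\otimes\OO_C\to\Omega^1_C$ maps generically onto the conormal bundle $\OO_C(-Q)^{\oplus(n-1)}$, and the kernel of this second map is a subsheaf of a trivial bundle. So Lemma \ref{frobenius} applies to a reduction of $C$, with $n-1$ of the $D_i$ equal to $Q|_C$ and the others equal to $0$. Using $h^0\le(\deg+1)_+$ and letting $\ell\to\infty$, we get for every $j$
$$h^0_a(jQ|_C)\le\delta\,\Phi(j),\qquad\Phi(x):=\int_{[0,1]^{n-1}}(x-t_1-\dots-t_{n-1})_+\,dt.$$
For $j\ge n$ we have $\Phi(j)=j-\frac{n-1}2$. In this range Riemann--Roch (in the non-special case) and Clifford's theorem (in the special case) give
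$$h^0_a(jQ|_C)\le\delta\big(\Phi(j)-\kappa'/2\big)+1 .$$
By the restriction sequences,
$$h^0_a(kQ)\le\sum_{j=0}^k\binom{k-j+n-2}{n-2}h^0_a(jQ|_C).$$
Now $\Phi$ is the $(n-1)$-st backward difference of $x_+^n/n!$, so that $\sum_j\binom{k-j+n-2}{n-2}\Phi(j)=k^n/n!$. The binomial coefficients with $j\ge n$ add up to $\binom{k-1}{n-1}$, which lies between $\frac{k^{n-1}}{2(n-1)!}$ and $k^n$. Hence
\begin{equation}\label{multiple}
\frac{n!}{k^n}\,h^0_a(kQ)\le\Big(1-\frac{\kappa'}{4n}\Big)Q^n+n!.
\end{equation}

{\em Step 2.} Fix a very ample line bundle on $A$, let $M_d$ be its pull-back under $Y^{(d)}\to A$, and set $Q_d:=Q^{(d)}+nM_d$. Choose sections $x_0,\dots,x_n$ of $M_d$ such that the $x_i/x_0$ are local coordinates centred at a general point, where $x_0\neq0$. Choose a basis $(s_j)$ of $H^0(Q^{(d)}+\al)$ whose lexicographically lowest monomials in these coordinates are distinct. The sections
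$$s_j^k\,x_0^{nk-|\be|}x_1^{\be_1}\cdots x_n^{\be_n},\qquad0\le\be_i<k,$$
of $kQ_d+k\al$ also have distinct lowest monomials. So $h^0_a(kQ_d)\ge k^nh^0_a(Q^{(d)})$.

Apply \eqref{multiple} to $Q_d$, divide by the degree of $Y^{(d)}\to Y$ and let $d\to\infty$. Since $M_d$ is numerically $d^{-2}$ times the pull-back of a fixed class of $Y$, the statement follows.
\end{proof}

\begin{cor}\label{ineqW}
Assume that $h^0_a(L)>0$, and let $P$ and $\fie\colon Y\to W$ be as in Theorem \ref{eventual}. Set $\mu:=\deg\fie$ and $\kappa:=\fie^*K_W\cdot P^{n-1}/P^n$. Then
$$\mu\,n!\,h^0_a(L)\le\Big(1-\frac{\min\{1,\kappa\}}{4n}\Big)\vol(L),\qquad \kappa\,\mu\,h^0_a(L)\le\vol(L).$$
\end{cor}
\begin{proof}
Take $d$ and $\al$ as in Theorem \ref{eventual}, and let $N$ be the degree of $Y^{(d)}\to Y$. Let $W'$ be a smooth modification of $W^{(d)}$ that maps to the image of $|P^{(d)}+\al|$, and let $Q$ be the hyperplane bundle on $W'$. Then
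$$Q^n=NP^n/\mu,\qquad K_{W'}Q^{n-1}\ge\kappa\,Q^n,\qquad h^0(Q)=Nh^0_a(L).$$
The direct image on $W'$ of the structure sheaf of a suitable modification of $Y^{(d)}$ splits as $\OO_{W'}\oplus\mathcal T$. All sections of $P^{(d)}+\al$ come from $W'$, so $H^0(\mathcal T\otimes Q)=0$. By semicontinuity this persists after a general twist, hence $h^0_a(Q)=Nh^0_a(L)$. Proposition \ref{ineqK} now gives the first inequality.

The system $|Q|$ is birational. Castelnuovo's bound for a general curve section $C$ gives
$$\kappa\,Q^n\le2g(C)\le\frac{(Q^n)^2}{h^0(Q)-n-1}.$$
The second inequality follows by letting $d\to\infty$.
\end{proof}

\subsection{Subsystems of the canonical system}
Fix a quotient $A_1\ne0$ of $\Alb(X)$, and let $Z\subseteq A_1$ be the image of $X$. An {\em $A_1$-cover} is an \'etale cover $X'\to X$ induced by a multiplication map of $A_1$. We endow $X'$ with the strongly generating map to the corresponding cover of $\Alb(X)$, which has $A_1$ as a quotient. Let $N$ be the degree of $X'\to X$ and let $Z'\subseteq A_1$ be the image of $X'$. Then $Z'\to Z$ is \'etale of degree $N$. So $\vol(X)$, $\chi(X)$, $\vol(Z)$ and $\ga(Z)$ are all multiplied by $N$.

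The following is obtained by stopping halfway the proof of the Severi inequality given in \cite{BPS1}.

\begin{prop}\label{shrink}
Let $0<v<\vol(X)$ and $\epsi>0$. There are an $A_1$-cover $X'\to X$, of some degree $N$, and a line bundle $L$ on $X'$ such that
$$|\vol(L)-Nv|\le N\epsi,\qquad \vol(L)-2\,n!\,h^0_a(L)\le N(\De(X)+\epsi).$$
\end{prop}
\begin{proof}
Fix a very ample line bundle on $A_1$, and let $H$ be its pull-back to $X$. The function $\psi(s):=\vol(K_X-sH)$ is continuous and vanishes for large $s$. Choose a rational $s>0$ with $|\psi(s)-v|\le\epsi$. Then choose $d$ such that $J:=sd^2$ is an integer and $\psi(-d^{-2})\le\vol(X)+\epsi$.

Let $X'$ be the cover given by multiplication by $d$, and let $M$ be the pull-back of the very ample bundle under $X'\to A_1$. Set $L_j:=K_{X'}-jM$, so that $\vol(L_j)=N\psi(j/d^2)$. We claim that for $j\ge0$
\begin{equation}\label{step}
2\,n!\,\big(h^0_a(L_j)-h^0_a(L_{j+1})\big)\le\vol(L_{j-1})-\vol(L_j).
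\end{equation}
We may assume that $h^0_a(L_j)>0$. Let $P$ be the moving part of $L_j$, and let $T\in|M|$ be general on the modification where $P$ is defined. The divisor $K_T-P|_T$ is effective. The restriction sequence and Theorem \ref{CS}, applied to the components of $T$, give
$$h^0_a(L_j)-h^0_a(L_{j+1})\le h^0_a(P|_T)\le\frac{P^{n-1}M}{2(n-1)!}.$$
For $k$ sufficiently divisible, let $kP_k$ be the free part of $|kL_j|$ on a resolution of the base locus. Then $P_k-P$ is $\mathbb Q$-effective, because $P$ is semiample. Hence
$$\vol(L_{j-1})\ge(P_k+M)^n\ge P_k^n+nP^{n-1}M.$$
Since $P_k^n\to\vol(L_j)$, this proves \eqref{step}.

Summing \eqref{step} over $0\le j<J$, we get
$$2\,n!\,\big(N\chi(X)-h^0_a(L_J)\big)\le N(\vol(X)+\epsi)-\vol(L_J).$$
So we can take $L=L_J$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{main2}, \ref{main3} and \ref{main4}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
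Set $\si:=(4\cdot n!)^{-n}$, and let $A_1$ be the quotient containing $Z$. Take $X'$, $N$ and $L$ as in Proposition \ref{shrink}, with $v+\epsi\le\si\vol(X)$. If $h^0_a(L)>0$, let $P$, $W$, $\mu$ and $\kappa$ be as in Corollary \ref{ineqW}. We choose $W$ so that it has a morphism $f$ onto a desingularization $\widetilde Z'$ of $Z'$.

If $\mu=1$, then $\vol(W)=N\vol(X)\ge\vol(L)/\si$, hence $\kappa\ge4\cdot n!$ by Lemma \ref{KT}. We use the second inequality of Corollary \ref{ineqW} if $\mu=1$, and the first one if $\mu\ge2$. This gives
\begin{equation}\label{cases}
N(\De(X)+\epsi)\ge
\begin{cases}
\frac1{4n}\min\{1,\kappa\}\vol(L)&\text{if $h^0_a(L)>0$ and $\mu=2$,}\\[2pt]
\frac13\vol(L)&\text{otherwise.}
\end{cases}
\end{equation}

(i) The wedge product with $n-m$ general $1$-forms is a nonzero map $f^*\omega_{\widetilde Z'}\to\omega_W$. So $K_W-f^*K_{\widetilde Z'}$ is effective, and Lemma \ref{KT} gives $\kappa^m\ge\vol(Z)/\vol(X)$. The last ratio is $\le1$ by Proposition \ref{product}. Letting $\epsi\to0$ and $v\to\si\vol(X)$ in \eqref{cases}, we get
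$$\De(X)\ge\frac{\si}{4n}\Big(\frac{\vol(Z)}{\vol(X)}\Big)^{1/m}\vol(X),$$
and $\si/4n=6c_n$.

(ii) Since $\De(X)\ge0$, by taking $C_n$ large we may assume that $\tau:=16n^2\theta/\si<1$. We may also assume that $\De(X)\le\frac n2\theta\vol(X)$. Apply the above with $Z=\Si$, $v=\si\vol(X)/2$ and $\epsi$ small. Then
$$N(\De(X)+\epsi)\le n\theta N\vol(X)\le\frac{\tau}{4n}\vol(L).$$
So we are in the first case of \eqref{cases}, and $\kappa\le\tau$. By Lemma \ref{KT},
$$\vol(W)\le\kappa^nP^n\le\tau^2N\vol(X).$$

Modify $W$ so that the branch divisor of $X'\dashrightarrow W$ has simple normal crossings. Then blow up the intersections of pairs of its components, until it is smooth. Now $X'$ is birational to a smooth flat double cover of $W$. Its canonical bundle is the pull-back of a line bundle $L'$, and has direct image $\omega_W\oplus L'$. Hence
$$N\vol(X)=2\vol(L'),\qquad N\chi(X)=\chi(W)+h^0_a(L').$$
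The variety $W$ maps onto $Z'$, and $\ga(Z')/\vol(L')=\theta^n$. Theorem \ref{CS} and Proposition \ref{ineqD} give
$$2\,n!\,N\chi(X)\le\vol(W)+2I(\theta)\vol(L')\le\big(\tau^2+I(\theta)\big)N\vol(X).$$
We conclude by \eqref{I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ be the dimension of the stabilizer of $\Si$. Since $\Si$ is balanced, we have $q-b\le\frac qn(n-b)$, and $q>n$ forces $b=0$. So $\Si$ is of general type. By Lemma \ref{lambda} and Proposition \ref{forms},
$$\vol(\Si)\ge2^{-n}n!\,(q/n)^n\ge(q/6)^n.$$
Now apply Theorem \ref{main2}, (i) with $Z=\Si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Set $e:=q-n$. If $e=0$ the statement is the Severi inequality, so we assume $e>0$. Then $\kod(\Si)\ge1$.

(i) Here $e\ge6n+108$. Set $b_0:=\frac23e+1$. By Proposition \ref{pencil}, we may assume that all the pencils of $X$ have genus $<b_0$.

Choose a quotient $A$ of $\Alb(X)$ maximizing $\dim A-3r$, where $r$ is the dimension of the image $Z\subseteq A$ of $X$. The maximum is at least $q-3n=e-2n>0$. By maximality $Z$ has finite stabilizer, so it is of general type. Let $g_1\ge\dots\ge g_r$ be given by Corollary \ref{HN}. Again by maximality, $g_r\ge3$. Moreover, either $g_1\le q/2$ or $X$ has a pencil of genus $\ge g_1$. In both cases $g_1\le b_0$.

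Thus the numbers $x_i:=g_i-3$ lie in $[0,b_0-3]$, where $b_0-3>38$, and their sum is at least $e-2n\ge(b_0-3)+38$. In particular $r\ge2$. The function $\log(1+x/3)$ is increasing, concave and zero at $0$. So the product $\prod(1+x_i/3)$ is at least its value at $(b_0-3,38,0,\dots,0)$, that is,
$$3^{-r}\lambda(Z)\ge\tfrac{41}9\,b_0.$$
By Lemma \ref{lambda} and Proposition \ref{product},
$$3^{-r}\ga(Z)\ge\tfrac{82}9\,b_0-\tfrac49>6e,\qquad
\frac{\vol(X)}{n!}\ge2^{-r}\lambda(Z)\ge\tfrac{41}4\,b_0>6e.$$
Apply Proposition \ref{shrink} to the quotient $A$, with $v:=6e\cdot n!$ and $\epsi$ small. The number $\theta$ attached to $L$ and $Z'$ in Proposition \ref{ineqD} satisfies $\theta^r\ge3^r(n-r)!/n!$, hence $\theta\ge3/n$. By \eqref{I} we get $n!\,h^0_a(L)\le\frac13\vol(L)$. Therefore $N(\De(X)+\epsi)\ge\frac13\vol(L)$. Letting $\epsi\to0$, we obtain $\De(X)\ge v/3=2\,n!\,e$.

(ii) If $\kod(\Si)=1$, then $\Si$ maps onto a curve that generates an abelian variety of dimension $e+1$. So $X$ has a pencil of genus $\ge e+1$, and Proposition \ref{pencil} applies.

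(iii) By (i) and (ii) we may assume that $e<6n+108$ and $m:=\kod(\Si)\ge2$. Apply Theorem \ref{main2}, (i) to the quotient of $\Si$ by the identity component of its stabilizer. Both volumes are $\ge1$ by Proposition \ref{product}, so $\De(X)\ge6c_n\vol(X)^{1/2}$. This exceeds $2\,n!\,(6n+108)$ when $\vol(X)$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
In both cases $\Si$ is of general type. We assume $K^2_S<\frac92\chi$, namely $\chi>2\De(S)$, and we argue by induction on the degree of the Albanese map.

By \cite[\S3]{LZ}, when $K^2_S<\frac92\chi$ the Albanese map factors through a rational map $S\dashrightarrow T$ of degree $2$. We take $T$ smooth and minimal. It has the same Albanese variety and the same Albanese image as $S$, hence it satisfies the assumptions of the theorem. Let $B\subset T$ be the branch divisor and set
$$k:=K_T^2,\qquad x:=\De(T),\qquad y:=K_TB\ge0.$$
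The formulae for the canonical resolution \cite[\S4]{LZ} give $\De(S)\ge2x+y$ and $\chi\le2\chi(T)+\frac14y+\frac18B^2$. By the index theorem,
\begin{equation}\label{double}
\De(S)\ge2x+y,\qquad \chi\le2\chi(T)+\frac y4+\frac{y^2}{8k}.
\end{equation}
If $\chi(T)\le2x$, then \eqref{double} and $\chi>2\De(S)$ imply $y>14k$. If $\chi(T)>2x$, then the inductive hypothesis applies to $T$.

(i) Set $u:=q-3$. We have $\chi(T)\ge u$ by \cite{Be} and $x\ge4u$ by \cite[Thm.~1.1]{DLL}, hence $k\ge8u$. We must prove $\De(S)^2\ge64u(\chi-u)$. By \eqref{double} and $4xy\ge16uy$, it is enough to show that
\begin{equation}\label{goal}
\frac{x^2}{16u}+\frac{y^2(k-8u)}{64uk}\ge2\chi(T)-u.
\end{equation}
If $\chi(T)\le2x$, the first summand is $\ge u$. Since $y>14k$, the second one is $\ge k-8u\ge4(\chi(T)-u)$. If $\chi(T)>2x$, the first summand is $\ge4(\chi(T)-u)$ by induction, and $\chi(T)>8u$. In both cases \eqref{goal} follows.

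(ii) Set $w:=(q-2)^2/4$. By Proposition \ref{forms}, $\chi(T)\ge\lambda(\Si)-q+1\ge w$. We must prove $\De(S)^2\ge32w\chi$.

If $\chi(T)\le2x$, then $x\ge k/9$ and $w\le\chi(T)\le2k/9$. So \eqref{double} gives
$$\tfrac98\De(S)^2-8k\chi\ge\tfrac98\big(y+\tfrac29k\big)^2-\big(\tfrac{32}9k^2+2ky+y^2\big)=\tfrac18(y-14k)(y+2k)>0.$$
Hence $\De(S)^2\ge\frac{64}9k\chi\ge32w\chi$.

If $\chi(T)>2x$, then $x^2\ge32w\chi(T)$ by induction, so $k>x>64w$. Therefore
$$\De(S)^2\ge4x^2+4xy+y^2\ge32w\Big(2\chi(T)+\frac y4+\frac{y^2}{8k}\Big)\ge32w\chi.$$
\end{proof}

It remains to verify the claims of optimality. We use standard double covers of products (cf.~\cite[\S7]{Ma} for $n=2$, $m=1$).

\begin{ex}\label{example}
Let $1\le m\le n$. Let $C_1,\dots,C_m$ be curves of genera $g_i\ge2$, and let $(B,\Theta)$ be a principally polarized abelian variety of dimension $n-m$. Set $Z:=\prod C_i$, $\Si:=Z\times B$ and $u:=\prod(g_i-1)$. For $k\ge1$, let $X\to\Si$ be the double cover given by the ample bundle $kK_Z+\Theta$ and a smooth branch divisor. The Albanese image of $X$ is $\Si$, and
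$$\vol(X)=2\,n!\,u\,(2k+2)^m,\qquad \chi(X)=\chi(\Si)+u\,(2k+1)^m,$$
where $\chi(\Si)=u$ if $m=n$ and $\chi(\Si)=0$ otherwise. In particular
$$\De(X)\le\frac m{2k+2}\vol(X),\qquad \vol(Z)=\ga(Z)=2^mm!\,u.$$
\begin{enumerate}
\item For every $m$, Theorem \ref{main2}, (i) is sharp up to the constant. For $m=n$ we have $\theta=1/(k+1)$ and $\De(X)\le\frac n2\theta\vol(X)$, so the coefficient $n/2$ in (ii) is optimal.
\item Let $m=n$ and let all the $g_i$ be equal to $g$. Then $\Si$ is balanced: filtering the $1$-forms by the factors, one sees that every subspace $U$ has $\rk U\ge\dim U/g$. Here
$$\De(X)\le(2\cdot n!)^{1/n}(q-n)\vol(X)^{1-1/n}$$
for all $g$ and $k$. So Theorem \ref{main} is sharp up to the constant.
\item For $m=1$ we have $\De(X)=2\,n!\,(q-n)$ for every $k$. This is equality in Theorem \ref{main3}.
\item For $m=n=2$ we have $\De(X)=8\sqrt{u(\chi(X)-u)}$, and $K_X^2<\frac92\chi(X)$ if $k\ge8$. The choice $(g_1,g_2)=(2,q-2)$ gives equality in Theorem \ref{main4}, (i). The choice $g_1=g_2$ shows that $2\sqrt2$ in (ii) cannot be replaced by a number larger than $4$.
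\end{enumerate}
\end{ex}

\begin{thebibliography}{BPS2}

\bibitem[AMR]{AMR} C.~Auderset, C.~Mazza, E.~Ruh, {\em Grassmannian estimation}, arXiv:0809.3697.
\bibitem[Ba]{Ba} M.A.~Barja, {\em Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. {\bf 164} (2015), 541--568.
\bibitem[BPS1]{BPS1} M.A.~Barja, R.~Pardini, L.~Stoppino, {\em Linear systems on irregular varieties}, J. Inst. Math. Jussieu {\bf 19} (2020), 2087--2125.
\bibitem[BPS2]{BPS2} M.A.~Barja, R.~Pardini, L.~Stoppino, {\em Higher-dimensional Clifford--Severi equalities}, Commun. Contemp. Math. {\bf 22} (2020).
\bibitem[Be]{Be} A.~Beauville, {\em L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral}, appendix to a paper of O.~Debarre, Bull. Soc. Math. France {\bf 110} (1982), 319--346.
\bibitem[Ca]{Ca} F.~Catanese, {\em Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. {\bf 104} (1991), 263--289.
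\bibitem[De]{De} O.~Debarre, {\em Tores et vari\'et\'es ab\'eliennes complexes}, S.M.F., 1999.
\bibitem[Dem]{Dem} J.-P.~Demailly, {\em A numerical criterion for very ample line bundles}, J. Differential Geom. {\bf 37} (1993), 323--374.
\bibitem[DL]{DL} J.~Du, S.~Ling, {\em A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410 (cited in \cite{DLL} as joint work with Z.~Jiang and X.~L\"u).
\bibitem[DLL]{DLL} J.~Du, S.~Ling, X.~L\"u, {\em The Noether inequality for surfaces with maximal Albanese dimension}, arXiv:2612.46764.
\bibitem[GH]{GH} P.~Griffiths, J.~Harris, {\em Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 355--452.
\bibitem[HZ]{HZ} Y.~Hu, T.~Zhang, {\em Relative Severi inequality for fibrations of maximal Albanese dimension over curves}, Forum Math. Sigma {\bf 10} (2022), e45.
\bibitem[Ji]{Ji} Z.~Jiang, {\em On Severi type inequalities}, Math. Ann. {\bf 379} (2021), 133--158.
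\bibitem[Ka]{Ka} Y.~Kawamata, {\em A product formula for volumes of varieties}, appendix to D.-Q.~Zhang, {\em Small bound for birational automorphism groups of algebraic varieties}, Math. Ann. {\bf 339} (2007), 957--975.
\bibitem[KN]{KN} G.~Kempf, L.~Ness, {\em The length of vectors in representation spaces}, in: Algebraic Geometry (Copenhagen 1978), Springer LNM 732 (1979), 233--243.
\bibitem[La]{La} R.~Lazarsfeld, {\em Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem[LZ]{LZ} X.~Lu, K.~Zuo, {\em On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.
\bibitem[Ma]{Ma} M.~Manetti, {\em Surfaces of Albanese general type and the Severi conjecture}, Math. Nachr. {\bf 261--262} (2003), 105--122.
\bibitem[MP]{MP} M.~Mendes Lopes, R.~Pardini, {\em Severi type inequalities for irregular surfaces with ample canonical class}, Comment. Math. Helv. {\bf 86} (2011), 401--414.
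\bibitem[Mu]{Mu} S.~Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.
\bibitem[Pa]{Pa} R.~Pardini, {\em The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. {\bf 159} (2005), 669--672.
\bibitem[Su]{Su} X.~Sun, {\em Direct images of bundles under Frobenius morphism}, Invent. Math. {\bf 173} (2008), 427--447.
\bibitem[Ta]{Ta} S.~Takagi, {\em Fujita's approximation theorem in positive characteristics}, J. Math. Kyoto Univ. {\bf 47} (2007), 179--202.
\bibitem[YZ]{YZ} X.~Yuan, T.~Zhang, {\em Relative Noether inequality on fibered surfaces}, Adv. Math. {\bf 259} (2014), 89--115.
\bibitem[Zh]{Zh} T.~Zhang, {\em Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. {\bf 359} (2014), 1097--1114.
\end{thebibliography}
\end{document}
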